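\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.3cm,vmargin=3.6cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Igot{\mathfrak{I}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\Fgot{\mathfrak{F}}
\newcommand\igot{\mathfrak{i}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Flux{\mathrm{Flux}}
\DeclareMathOperator{\ord}{ord}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\step[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Non-orientable minimal surfaces of finite total curvature]
{Approximation by complete non-orientable minimal surfaces of finite total
curvature: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

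\begin{abstract}
We give a short proof of the theorem of Alarc\'on and L\'opez on approximation
and interpolation by complete non-orientable minimal surfaces of finite total
curvature in $\RR^n$, $n\ge 3$. Stereographic projection of the null quadric from
a moving point reduces the problem to the classical approximation theory of
functions. The argument is the same in all dimensions and uses no Oka theory.
\end{abstract}

\keywords{Minimal surface, non-orientable surface, finite total curvature, Runge
approximation, stereographic projection}
\subjclass[2010]{53A10, 53C42, 30D30, 32E30}

\maketitle

\section{Introduction}\label{sec:intro}

Complete minimal surfaces of finite total curvature in $\RR^n$ are algebraic
objects. By the work of Huber \cite{Huber} and of Chern and Osserman \cite{CO}, an
orientable one is parametrized by a compact Riemann surface with finitely many
punctures, and its Weierstrass data are meromorphic on the compact surface. A
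non-orientable one is described, as in Meeks \cite{Meeks}, by data of the same kind
on its orientable double cover, subject to a symmetry under the deck transformation.

Runge-type theorems for orientable surfaces in this class were proved by L\'opez
\cite{Lopez} for $n=3$ and by Alarc\'on and L\'opez \cite{AL22} for all $n\ge3$.
Alarc\'on and L\'arusson \cite{ALar} later gave an approach through algebraic Oka
theory. For non-orientable surfaces, approximation without control of the total
curvature goes back to \cite{AL15,AFL20}. The finite total curvature case was
settled recently by the following result.

\begin{theorem}[Alarc\'on and L\'opez {\cite[Theorem 1.1]{AL26}}]\label{th:main}
Let $\Igot$ be an antiholomorphic involution without fixed points of a compact
Riemann surface $\Sigma$, and let $n\ge3$. Suppose given the following
$\Igot$-invariant data: a nonempty finite set $E\subset\Sigma$; a smoothly bounded
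Runge compact domain $K\subset\Sigma\setminus E$, not necessarily connected;
disjoint finite sets $E',\Lambda\subset\mathring K$, which may be empty; and a
complete conformal minimal immersion $X:K\setminus E'\to\RR^n$ of finite total
curvature. Let $\Fgot:H_1(\Sigma\setminus(E\cup E'),\ZZ)\to\RR^n$ be a homomorphism
that agrees with $\Flux_X$ on the loops in $K\setminus E'$ and satisfies
$\Fgot\circ\Igot_*=-\Fgot$. Then, for every $\epsilon>0$ and every integer $r\ge0$,
some $\Igot$-invariant conformal minimal immersion
$Y:\Sigma\setminus(E\cup E')\to\RR^n$ has the following properties.
\begin{enumerate}[\rm (i)]
\item It is complete and its total curvature is finite.
\item The difference $Y-X$ has a harmonic extension to $K$, and $|Y-X|<\epsilon$
there.
\item This extension has a zero of order at least $r$ at each point of
$E'\cup\Lambda$.
\item $\Flux_Y=\Fgot$.
\end{enumerate}
\end{theorem}

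The proof in \cite{AL26} has three parts. First, the Oka-theoretic results of
\cite{AFL20} are adapted to reduce to the case where $X$ is full and $K$ is a
deformation retract of $\Sigma\setminus E$. Next, $\partial X$ is approximated one
coordinate at a time; for $n\ge4$ the nullity condition is lost and is then restored
by further corrections of divisors. Finally, a spray built on a special homology
basis is approximated in three stages, so that the periods can be corrected without
creating branch points.

The purpose of this paper is to give a simpler proof. We fix an invariant
meromorphic null vector $v$ on $\Sigma$ and write null $1$-forms as
\begin{equation}\label{eq:idea}
 \phi=\omega\,\Pi(w),\qquad \omega=\la\phi,v\ra,
\end{equation}
where $\Pi$ is an explicit quadratic polynomial map and $w$ is an
\emph{unconstrained} $\CC^n$-valued function (Section \ref{sec:param}). Nullity is
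then automatic, and $w$ can be approximated by the classical theorems and made
invariant by averaging. Moreover, because $v$ moves, varying $w$ alone controls all
periods. So $\omega$ can be frozen before the period problem is solved. This
confines the possible branch points to a fixed finite set, where they are excluded
by interpolation, and it also guarantees completeness. The proof (Section
\ref{sec:proof}) thus comes down to approximating $\omega$, approximating an affine
family of functions $w$, and applying the implicit function theorem once.

Several ingredients are borrowed. Formula \eqref{eq:idea} is the classical
stereographic parametrization of a quadric, and the existence of $v$ is a theorem of
Witt \cite{Witt}. We reprove the latter by the square root argument used for $n=3$
in \cite[Lemma 3.1]{AL26}. Lemma \ref{lem:even}, which we also prove, is a variant
of \cite[Proposition 4.1]{AL22}. The device of approximating one datum first and
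prescribing the others at its zeros appears in \cite{AL22,ALar,AL26}. Period
domination and the adjustment of integrals along arcs are standard tools (see
\cite{Lopez,AF}), and Claim \ref{cl:nonflat} follows the idea of
\cite[Theorem 3.1(a)]{AFL16}. In a related direction, Benoist and Wittenberg
\cite{BW} proved approximation theorems for sections of families of projective
quadrics over real curves; see also Wu \cite{Wu}. Those results do not address the
zeros, poles, or periods of a $1$-form, and we do not use them.

\section{Preliminaries and notation}\label{sec:prelim}

We put $M=\Sigma\setminus E$, $\igot=\sqrt{-1}$, and $\ZZ_+=\{0,1,2,\dots\}$. On
$\CC^n$ we use the bilinear form $\la z,z'\ra=\sum_j z_jz_j'$, and we call
\emph{null} the vectors of the quadric $\Agot=\{z:\la z,z\ra=0\}$. A function or
$1$-form is \emph{rational} if it is meromorphic on $\Sigma$, and \emph{regular} if
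it is also holomorphic on $M$. To vanish to order $k$ means to have a zero of order
at least $k$. We measure $1$-forms with a fixed Riemannian metric on $\Sigma$.

\subsection{$\Igot$-invariant minimal surfaces}\label{ss:minimal}
For functions and $1$-forms, write $f^*=\overline{f\circ\Igot}$ and
$\phi^*=\overline{\Igot^*\phi}$. We call them \emph{invariant} if $f^*=f$ or
$\phi^*=\phi$. The operation $*$ preserves meromorphy, and
$\ord_pf^*=\ord_{\Igot(p)}f$.

A map $X$ into $\RR^n$ is a conformal minimal immersion exactly when
$\phi=2\partial X$ is holomorphic, null, and nowhere zero. In that case
$dX=\Re\phi$ and $\Flux_X(\gamma)=\int_\gamma\Im\phi$. On a compact surface with
finitely many interior punctures, such an $X$ is complete and of finite total
curvature if and only if $\phi$ has a pole at each puncture \cite{CO}. As in
\cite{AL26}, an immersion of $K\setminus E'$ is understood to be defined on
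$U\setminus E'$ for some neighborhood $U$ of $K$.

\subsection{Approximation of functions}
A nonempty compact set $S\subset M$ is \emph{Runge} if every component of
$\Sigma\setminus S$ meets $E$. This holds for any finite subcomplex which is a
deformation retract of $M$, since then $H_2(M,S;\ZZ)=0$. The only approximation
result we assume is the classical one of Behnke--Stein, Bishop, and Royden
(\cite{BS}, \cite{Bishop}, \cite[Theorem 10]{Royden}): \emph{a continuous function on
a Runge set $S$ which is holomorphic on $\mathring S$ is a uniform limit on $S$ of
regular functions.} We use it in the following form.

\begin{lemma}\label{lem:runge}
Let $S\subset M$ be Runge, $P\subset M$ finite, and $k\ge1$. Let $f$ be a function,
defined on $S$ and near $P$, which is meromorphic near $P$, continuous on
$S\setminus P$, and holomorphic on $\mathring S\setminus P$. Then there are rational
functions $\tilde f$, holomorphic on $M\setminus P$, such that $\tilde f-f$ vanishes
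to order $k$ on $P$ and is arbitrarily small on $S$. If $S$, $P$, and $f$ are
invariant, then $\tilde f$ can be chosen invariant.
\end{lemma}

\begin{proof}
Subtracting a rational function given by the Riemann--Roch theorem, we may assume
that $f$ vanishes to order $k$ on $P$. The regular functions form a Dedekind domain,
so the ideal $J$ of those vanishing to order $k$ on $P$ is invertible:
$1=\sum a_ib_i$ with $a_i\in J$ and $b_i\in J^{-1}$. Each $b_if$ has no poles on $S$,
so it is approximated there by a regular function $f_i$. Take
$\tilde f=\sum a_if_i$. In the invariant case, replace $\tilde f$ by
$(\tilde f+\tilde f^*)/2$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $S\subset M$ be Runge, $P\subset S$ finite, $k\ge1$, and let
$d:\Sigma\setminus S\to\ZZ$ have finite support. There are rational functions $\rho$
such that $\rho-1$ vanishes to order $k$ on $P$ and is arbitrarily small on $S$,
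while $\ord_p\rho+d(p)$ belongs to $2\ZZ_+$ for $p\in M\setminus S$ and is negative
for $p\in E$.
\end{lemma}

\begin{proof}
Join a point $b\in M\setminus S$ to a point of $E$ by an arc in $\Sigma\setminus S$.
Gluing two copies of $\Sigma$ crosswise along this slit gives a double cover branched
at the two endpoints. On it, choose a nonzero meromorphic function which changes
sign when the sheets are exchanged. Its square $\kappa_b$ is a rational function on
$\Sigma$ with a meromorphic square root near $S$, and $b$ is the only point of $M$
where its order is odd.

Let $\kappa$ be the product of the $\kappa_b$ with $d(b)$ odd. After multiplying it
by the square of a regular function with enough zeros, $\kappa$ is regular,
$\ord_p\kappa+d(p)\in2\ZZ_+$ on $M\setminus S$, and $\kappa=s^2$ with $s$ holomorphic
near $S$. Add to $P$ the zeros of $s$ in $S$, and let $h$ approximate $1/s$ as in
Lemma \ref{lem:runge}. We can give $h$ poles of arbitrarily high order at all points
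of $E$: add a small multiple of a high power of a regular function which vanishes on
$P$ and has a pole at each point of $E$. Then $\rho=\kappa h^2$, which equals
$(sh)^2$ near $S$, is as required.
\end{proof}

\section{An $\Igot$-invariant parametrization of the null quadric}\label{sec:param}

\begin{lemma}[Witt]\label{lem:witt}
There is a rational function $g$ with $gg^*=-1$. Its values can be prescribed in
$\CC\setminus\{0\}$ at finitely many points lying in distinct $\Igot$-orbits.
\end{lemma}

\begin{proof}
Lift a spine of $M/\Igot$ to an invariant finite graph $\Gamma_0$ which is a
deformation retract of $M$. There is a continuous map $g_0$ from $\Gamma_0$ to the
unit circle with $g_0\circ\Igot=-g_0$: assign the values $\pm1$ to each pair of
vertices, and extend over one edge of each pair. Thus $g_0g_0^*=-1$. Approximate
$g_0$ on $\Gamma_0$ by a regular function $G$. Multiplying $G$ by a function from
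Lemma \ref{lem:even}, we may assume that its order is even at every point of $M$.
Then $-GG^*$ has meromorphic square roots locally on $M$. They have no monodromy,
because $-GG^*$ is close to $1$ on $\Gamma_0$. Hence $-GG^*=H^2$, with $H$ close to
$1$ on $\Gamma_0$. The function $H$ is rational since $H^2$ is, and $H^*=\pm H$, where
the values on $\Gamma_0$ force the plus sign. So $g=G/H$ satisfies $gg^*=-1$.

To obtain values $x_i$ at points $p_i$, replace $g$ by $gh/h^*$, where $h$ is a
rational function with $(gh)(p_i)=x_i$ and $h(\Igot(p_i))=1$.
\end{proof}

Consider the conic
\[
 \nu(x)=\big(1-x^2,\ \igot(1+x^2),\ 2x,\ 0,\dots,0\big)\in\Agot\setminus\{0\},
 \qquad x\in\CC.
\]
Its values at any three distinct points are linearly independent, and
\begin{equation}\label{eq:nu}
 \la\nu(x),\nu(x')\ra=-2(x-x')^2 .
\end{equation}
Given $g$ as in Lemma \ref{lem:witt}, necessarily nonconstant, put
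\[
 v=\frac{\nu(g)}{2g}
  =\Big(\frac{g^{-1}-g}{2},\ \igot\,\frac{g^{-1}+g}{2},\ 1,\ 0,\dots,0\Big).
\]
This is a rational null vector, invariant because $g^*=-1/g$. Its pole order at a
point $p$ is $|\ord_pg|$. With $\mathbf e=(0,0,1,0,\dots,0)$, define for $z\in\CC^n$
\begin{equation}\label{eq:Pi}
 \Pi(z)=\hat z-\tfrac12\la\hat z,\hat z\ra\,v,\qquad\text{where}\quad
 \hat z=z+\big(1-\la z,v\ra\big)\mathbf e .
\end{equation}
Thus $\Pi$ is a polynomial in $z$ whose coefficients are invariant rational maps,
holomorphic wherever $v$ is. From $\la\mathbf e,v\ra=1$ we get $\la\hat z,v\ra=1$.
Together with $\la v,v\ra=0$, this gives the following at each point of $\Sigma$
where $v$ is finite.
\begin{enumerate}[\rm ({A}1)]
\item $\Pi(z)$ is null and $\la\Pi(z),v\ra=1$ for every $z$. In particular,
$\Pi(z)\ne0$.
\item If $z$ is null and $\la z,v\ra=1$, then $\Pi(z)=z$, and the differential
$d\Pi_z$ fixes every vector orthogonal to both $z$ and $v$.
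\end{enumerate}
By (A2), a null $1$-form $\phi$ has the form \eqref{eq:idea}, with $w=\phi/\omega$,
wherever $v$ is finite and $\omega=\la\phi,v\ra\neq0$. The next lemma deals with the
remaining points. For a rational $1$-form $\omega\neq0$, set
\[
 D_\omega(p)=\ord_p\omega+|\ord_pg|,\qquad p\in\Sigma .
\]

\begin{lemma}\label{lem:local}
Let $\omega\ne0$ be an invariant rational $1$-form and let $p\in\Sigma$.
\begin{enumerate}[\rm (a)]
\item If $D_\omega(p)\in2\ZZ_+$, there is an invariant $\CC^n$-valued meromorphic
germ $w$ at $\{p,\Igot(p)\}$ such that $\omega\,\Pi(w+y)$ is holomorphic and nonzero
at both points whenever the germ $y$ vanishes there to sufficiently high order.
\item If $D_\omega(p)<0$, then $\omega\,\Pi(w)$ has a pole at $p$ for every
meromorphic germ $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchanging $p$ and $\Igot(p)$ if necessary, assume that $g(p)\neq\infty$. Then
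$\ord_p(g\omega)\in2\ZZ_+$, so $-g\omega=\sigma^2d\zeta$ with $\zeta$ a local
coordinate and $\sigma$ holomorphic. The null form $\psi=\nu(g+\sigma)\,d\zeta$ is
holomorphic and nonzero at $p$, and $\la\psi,v\ra=\omega$ by \eqref{eq:nu}. Let
$w=\psi/\omega$ near $p$, and define $w$ near $\Igot(p)$ by invariance. By (A2),
$\omega\,\Pi(w+y)-\psi$ is a polynomial in $y$ with meromorphic coefficients and no
constant term. Hence it vanishes at $p$ if $y$ vanishes there to high order.

(b) By (A1) we have $\la\omega\,\Pi(w),v\ra=\omega$, and $\omega$ has a pole of higher
order than $v$ at $p$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We may assume that $r\ge1$ and that $\Lambda$ meets every component of $K$. Put
$\phi=2\partial X$, an invariant null meromorphic $1$-form near $K$.

\begin{claim}\label{cl:nonflat}
It suffices to treat the case where the direction of $\phi$ is nonconstant on each
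component of $K$.
\end{claim}

\begin{proof}
Suppose that $\phi=a\eta$ on a component $C$, with $a\in\Agot\setminus\{0\}$ and $\eta$
a scalar form. Since $\bar a$ is not proportional to $a$, invariance gives
$\Igot(C)\ne C$. In suitable orthonormal coordinates of $\RR^n$, and after rescaling
$\eta$, we have $a=\nu(0)$. Let $A=C\cap(E'\cup\Lambda)$. The regular functions $h$
such that $h$ and $h\eta$ vanish to order $r$ on $A$ form an infinite dimensional
complex vector space. The conditions
\[
 \int_\gamma h\eta=\int_\gamma h^2\eta=0\qquad\text{for all }\gamma\in H_1(C,A;\ZZ)
\]
amount to finitely many homogeneous polynomial equations on this space, so they
have a solution $h\ne0$. It is nonconstant since $A\neq\varnothing$. For $t>0$, the
null form $\nu(th)\eta$ has no zeros and has nonconstant direction. It equals
$\phi+dF_t$, where $F_t$ is holomorphic near $C$, vanishes to order $r$ on $A$, and
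tends to $0$ uniformly on $C$ as $t\to0$. For small $t$, replace $X$ by $X+\Re F_t$ on
$C$, and symmetrically on $\Igot(C)$. This preserves the flux and the poles, and the
theorem for the new immersion implies the theorem for $X$.
\end{proof}

\step{Step 1: Choice of the center of projection.}
We choose $g$, and with it $v$ and $\Pi$, so that on every component $C$ of $K$
\begin{equation}\label{eq:generic}
 \la\phi,v\ra\not\equiv0,\qquad\text{and}\qquad
 c\wedge\phi\wedge v\not\equiv0\ \text{ for all }c\in\CC^n\setminus\{0\}.
\end{equation}
Here $\wedge$ is the exterior product of $\CC^n$, and $\phi$ is read as a vector in any
local coordinate.

Given $c\neq0$, Claim \ref{cl:nonflat} shows that $c\wedge\phi(p)\ne0$ for all but
finitely many $p\in C\setminus E'$. For such $p$ there is $x\neq0$ with
$c\wedge\phi(p)\wedge\nu(x)\neq0$, since no plane contains three points of the conic.
By induction on the dimension of the solution space, we find finitely many pairs
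$(p_i,x_i)$ such that the linear system $c\wedge\phi(p_i)\wedge\nu(x_i)=0$ has only the
solution $c=0$. By a rotation of $\RR^n$, made at the outset, we may also assume that
$\phi_3\not\equiv0$ on each component. Then there is a further pair $(p_0,x_0)$ with
$\la\phi(p_0),\nu(x_0)\ra\ne0$. Do this for all components, using points in distinct
$\Igot$-orbits, and take $g$ from Lemma \ref{lem:witt} with $g(p_i)=x_i$ for all these
pairs. This gives \eqref{eq:generic}.

Put $\omega=\la\phi,v\ra$ and $w=\phi/\omega$. Let $Z$ be the set of zeros and poles of
the invariant rational form $\theta=\igot\,dg/g$; it contains the poles of $v$. Let $P$
be the finite invariant set formed by $E'\cup\Lambda$, $Z\cap K$, and the zeros of
$\omega$ in $K$. Adding a thin invariant collar to $K$, we may assume that
$P\subset\mathring K$.

\step{Step 2: Extension to a graph.}
We first encode all the period conditions in one closed form. By de Rham's theorem,
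$\Fgot$ is represented by a smooth closed $\RR^n$-valued $1$-form $\beta$ on
$M\setminus E'$. The form $\beta-\Im\phi$ is exact on $U\setminus E'$ for a collar
neighborhood $U$ of $K$. Subtracting the differential of a cut-off primitive, we
arrange that $\beta=\Im\phi$ near $K$. Replacing $\beta$ by
$(\beta-\Igot^*\beta)/2$ preserves this and the periods. Let
$X_0:M\setminus E'\to\RR^n$ be a smooth invariant map equal to $X$ near $K$. Then
\[
 \alpha=dX_0+\igot\beta
\]
is a closed invariant form on $M\setminus E'$ which equals $\phi$ near $K$.

Since $K$ is Runge, finitely many disjoint smooth arcs with endpoints on the boundary
of $K/\Igot$ cut $(\Sigma\setminus K)/\Igot$ into discs, each containing exactly one
point of $E/\Igot$. Choose them to miss $Z/\Igot$. Add to them a finite graph with
smooth edges which is a deformation retract of $K/\Igot$ and has their endpoints and
the points of $P/\Igot$ among its vertices. Let $\Gamma\subset M$ be the preimage of the
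resulting graph, and put $S=K\cup\Gamma$. Both $\Gamma$ and $S$ are invariant
deformation retracts of $M$, so they are connected and Runge. The edges of $\Gamma$
come in pairs $\gamma_j\neq\Igot(\gamma_j)$, $j=1,\dots,m$, and we orient each
$\gamma_j$.

We extend $\omega$, $w$, and $\phi$ continuously and invariantly over the edges outside
$K$, the forms being of type $(1,0)$, so that the following hold.
\begin{enumerate}[\rm ({B}1)]
\item On $S\setminus P$ we have $\omega\ne0$, $w=\Pi(w)$, and $\phi=\omega w$.
\item $\int_{\gamma_j}(\phi-\alpha)=0$ for all $j$.
\item If $c\in\CC^n$ and $c\wedge\phi\wedge v=0$ on $\gamma_j\setminus P$ for some $j$,
then $c=0$.
\end{enumerate}
For the edges in $K$, (B2) is trivial, and (B3) follows from \eqref{eq:generic} and
the identity principle. Let $\gamma_j$ be one of the other edges, with parameter $t$.
We identify $(1,0)$-forms along it with their pullbacks. Fix an interior point $p$ of
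$\gamma_j$. As $\Agot$ is irreducible and spans $\CC^n$, there is a basis
$a_1,\dots,a_n$ of null vectors with $\la a_l,v(p)\ra\ne0$. On $4n$ short disjoint
subarcs near $p$, let $\phi$ be equal to the forms $\pm a_l\,dt$ and
$\pm\igot a_l\,dt$, one on each, and put $\omega=\la\phi,v\ra$ and $w=\phi/\omega$.
Extend $\omega\neq0$ and $w$ continuously over the rest of $\gamma_j$, replace $w$ by
$\Pi(w)$, and set $\phi=\omega w$. This gives (B1).

Now multiply $\omega$ and $\phi$ by a continuous function $\ge1$ which equals $1$ off
the subarcs. In this way we can add to $\int_{\gamma_j}\phi$ any nonnegative
combination of the vectors $\pm a_l$ and $\pm\igot a_l$, that is, any vector of
$\CC^n$. This gives (B2). Finally, $g$ takes infinitely many values on each subarc, so
the hypothesis of (B3) forces $c\wedge a_l=0$ for all $l$, whence $c=0$. On
$\Igot(\gamma_j)$ we extend by invariance.

\step{Step 3: The period map.}
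Consider the deformation
\[
 \Phi(u,y)=(1+u)\,\omega\,\Pi(w+y)
\]
of $\phi$. By (B1), $\Phi(u,y)-\phi$ is a polynomial in $(u,y)\in\CC\times\CC^n$ without
constant term. Its coefficients are forms which are continuous on $S\setminus P$ and
meromorphic on $\mathring K$. Fix $k\ge r$ exceeding all their pole orders by at least
$r$. Let $\Bcal$ be the real Banach space, with the sup norm, of invariant continuous
functions $S\to\CC$ which are holomorphic on $\mathring K$ and vanish to order $k$ on
$P$. For $(u,y)\in\Bcal\times\Bcal^n$, the form $\Phi(u,y)-\phi$ is continuous on $S$ and
vanishes to order $r$ on $P$. By the maximum principle near $P$, it depends
continuously on $(u,y)$ in the sup norm. We obtain a continuous polynomial map
\[
 \Pcal:\Bcal\times\Bcal^n\to(\CC^n)^m,\qquad
 \Pcal(u,y)=\Big(\int_{\gamma_j}\big(\Phi(u,y)-\phi\big)\Big)_{j=1,\dots,m}.
\]

We claim that its partial differential in $y$ at $(0,0)$ is surjective. If not, there
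are $c_1,\dots,c_m\in\CC^n$, not all zero, such that
\begin{equation}\label{eq:dual}
 \Re\sum_{j=1}^m\int_{\gamma_j}\la c_j,d\Pi_w(y)\ra\,\omega=0
 \qquad\text{for all }y\in\Bcal^n .
\end{equation}
Fix an invariant regular function $\chi\ne0$ vanishing to order $k$ on $P$, so that
$\chi\omega\,d\Pi_w$ is continuous on $\Gamma$. Equation \eqref{eq:dual} holds for
$y=\chi h$ with $h$ invariant and regular. By Lemma \ref{lem:runge} applied to
$\Gamma$, it then holds for every invariant continuous $h:\Gamma\to\CC^n$. Such an $h$
can be chosen freely with support in the interior of one $\gamma_j$ and zero on the
other $\gamma_i$. Hence $c_j$ is orthogonal to the image of $d\Pi_w$ along
$\gamma_j\setminus P$. By (A2), $c_j$ lies in the span of $w$ and $v$ there, so $c_j=0$
by (B3). This is a contradiction.

Choose $y_1,\dots,y_N\in\Bcal^n$, $N=2nm$, which this differential maps to a real basis
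of $(\CC^n)^m$. The implicit function theorem gives the following.
\begin{enumerate}
\item[(C)] For all $(u,z_0,z_1,\dots,z_N)\in\Bcal\times(\Bcal^n)^{N+1}$ close enough to
the point $(0,0,y_1,\dots,y_N)$, there is $t\in\RR^N$ with
$\Pcal\big(u,z_0+\sum_i t_iz_i\big)=0$. Moreover, $t\to0$ as the data tend to that
point.
\end{enumerate}

\step{Step 4: Approximation by rational data.}
We begin with $\omega$. The function $\omega/\theta$ has no zeros or poles on
$S\setminus P$. Applying Lemma \ref{lem:runge} to it, with interpolation to high order
on $P$, we get an invariant rational form $\omega_1$ such that $\omega_1/\omega-1$ lies
in $\Bcal$ and, by the maximum principle near $P$, is as small as we wish. The finitely
supported function $D_{\omega_1}$ is invariant and $\Igot$ has no fixed points, so on
$\Sigma\setminus S$ we can write $D_{\omega_1}=d+d\circ\Igot$ with $d$ integer valued and
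finitely supported. Take $\rho$ from Lemma \ref{lem:even} and put
$\tilde\omega=\rho\rho^*\omega_1$. This form is rational and invariant. On $S$ it equals
$(1+u)\omega$, where $u\in\Bcal$ is as small as we wish; in particular we take $|u|<1$.
Off $S$, $D_{\tilde\omega}(p)$ is the sum of the values of $\ord\rho+d$ at $p$ and
$\Igot(p)$. Therefore
\begin{equation}\label{eq:D}
 D_{\tilde\omega}\in2\ZZ_+\ \text{ on }M\setminus S,\qquad
 D_{\tilde\omega}<0\ \text{ on }E.
\end{equation}

From now on $\tilde\omega$ is fixed. Let $T$ be the finite invariant set of zeros and
poles of $\tilde\omega$ and $g$ in $M\setminus S$. Near $T$, define $w$ by Lemma
\ref{lem:local}(a) applied to $\tilde\omega$, and set $y_i=0$. Let $k'\ge k$ be an order
of vanishing that suffices in that lemma at all points of $T$. Lemma \ref{lem:runge}
gives invariant rational maps $\tilde w,z_1,\dots,z_N$, holomorphic on
$M\setminus(P\cup T)$, which approximate $w,y_1,\dots,y_N$ on $S$ and agree with them to
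order $k'$ on $P\cup T$. Apply (C) with $z_0=\tilde w-w$, and define
\[
 \Psi=\tilde\omega\;\Pi\Big(\tilde w+\sum_{i=1}^Nt_iz_i\Big).
\]
This is an invariant rational null $1$-form, equal to $\Phi(u,z_0+\sum t_iz_i)$ on $S$.
Hence $\Psi-\phi$ vanishes to order $r$ on $P$, is as small as we wish on $S$, and has
zero integral over each $\gamma_j$. We locate the zeros and poles of $\Psi$.
\begin{itemize}
\item On $M\setminus(P\cup T)$ it is holomorphic and nonzero by (A1), since $v$ is finite
and $\tilde\omega$ has no zeros or poles there.
\item On $T$ it is holomorphic and nonzero by Lemma \ref{lem:local}(a).
\item On $P$ the difference $\Psi-\phi$ vanishes. So $\Psi$ is holomorphic and nonzero on
$P\setminus E'$, and has a pole at each point of $E'$.
\item At each point of $E$ it has a pole, by \eqref{eq:D} and Lemma \ref{lem:local}(b).
\end{itemize}

\step{Step 5: Integration.}
The invariant form $\Psi-\alpha$ is smooth and closed on all of $M$, because near $K$ it
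is the holomorphic form $\Psi-\phi$. Its integral over each $\gamma_j$ vanishes by (B2)
and Step 4, and hence so does its integral over each $\Igot(\gamma_j)$. Since $\Gamma$
is a deformation retract of $M$, we get $\Psi-\alpha=dF$ for a map $F:M\to\CC^n$
vanishing at all vertices of $\Gamma$, and in particular on $P$. These properties
determine $F$, so $F^*=F$. Define the invariant map
\[
 Y=X_0+\Re F:\ \Sigma\setminus(E\cup E')\to\RR^n .
\]
Then $dY=\Re\Psi$, that is, $2\partial Y=\Psi$. By Step 4 and Subsection
\ref{ss:minimal}, $Y$ is a complete conformal minimal immersion of finite total
curvature, which is (i). On $K\setminus E'$ we have $Y-X=\Re F$, and $F$ is holomorphic
near $K$ with $dF=\Psi-\phi$. This differential is as small as we wish on $K$ and
vanishes to order $r$ on $P$. As $F$ vanishes on $P$, which contains $E'\cup\Lambda$ and
meets every component of $K$, we obtain (ii) and (iii). Finally,
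$\Im\Psi=\beta+d\,\Im F$ gives (iv). \qed

\end{document}
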